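\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short proof of the Lott-Zhang theorem]
{A short proof of the Lott-Zhang theorem on quasiprojective Ricci flow}
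\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott and Zhang found the singularity time of the K\"ahler-Ricci flow of a
cusp metric on the complement of a divisor, and showed that the singularity
is type-II if the limiting cohomology class is zero. We prove both
statements using the maximum principle and elementary properties of
plurisubharmonic functions. We also show that in the second case the scalar
curvature at every point is at least of order $(T_{\sing}-t)^{-2}$ along a
sequence of times.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about finite-time singularities of the K\"ahler-Ricci flow
\begin{equation} \label{krf}
\frac{\partial \omega}{\partial t} = - \Ric(\omega), \qquad
\omega(0) = \omega_0
\end{equation}
on manifolds with cusps. Our aim is to reprove the main theorem of Lott and
Zhang \cite{LZ} without taking any geometric limits of the flow.

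Let $[0,T_{\sing})$ be the largest interval on which (\ref{krf}) has a
complete solution whose curvature is bounded on compact subintervals. When
$T_{\sing}$ is finite, the singularity is called {\em type-I} if
$(T_{\sing}-t)|\Rm|$ is bounded, and {\em type-II} if it is not. The basic
type-II example is the plane with a hyperbolic cusp at infinity, which loses
all of its area in finite time; see Daskalopoulos-Hamilton \cite{DH} and
Daskalopoulos-del Pino \cite{DdP}.

Lott and Zhang replaced the plane by $X = \oX - D$, where $\oX$ is a compact
connected K\"ahler manifold and $D = \sum_{i=1}^k D_i$ is a divisor with
simple normal crossings. Their initial metrics have ``superstandard spatial
asymptotics'', a condition that we recall in Definition \ref{super}. Such a
metric $\omega_0$ has a hyperbolic cusp transverse to each $D_i$. Its
extension by zero is a closed current on $\oX$, whose class we denote by
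$[\omega_0]$. Put
\begin{equation}
\alpha_t = [\omega_0] + 2\pi t\, [K_{\oX} + D] \in \HH^{(1,1)}(\oX;\R).
\end{equation}

\begin{theorem}[Lott-Zhang] \label{main}
Let $\omega_0$ have superstandard spatial asymptotics. \\
1. We have
$T_{\sing} = \sup \{ T > 0 : \alpha_T \text{ is a K\"ahler class on } \oX \}$. \\
2. The singularity is type-II whenever $D$ is nonempty, $T_{\sing}$ is finite
and $\alpha_{T_{\sing}} = 0$.
\end{theorem}

The proof in \cite{LZ} has four main ingredients. An existence criterion
comes from a chain of estimates for a parabolic Monge-Amp\`ere equation. The
spatial asymptotics are shown to persist, by compactness and uniqueness
theorems for Ricci flows on \'etale groupoids. Positivity of $\alpha_t$ is
deduced from these asymptotics, heat kernel regularization and the
Demailly-P\u{a}un theorem \cite{DP}. Finally, a type-I singularity is ruled
out by Naber's theorem \cite{Naber} that it would give rise to a noncollapsed
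shrinking soliton. The later existence theorems of Chau-Li-Tam \cite{CLT} and
Chau-Li-Shen \cite{CLS} allow other initial metrics, but take results of
\cite{LZ} as input.

We use none of these results. Instead, we work with one formula. The flow has
a potential $\phi$ whose second time derivative is minus the scalar curvature
$R$. If $\ell_i = \log |\sigma_i|^{-2}$, with $\sigma_i$ a defining section
of $D_i$, then Taylor's theorem gives
\begin{equation} \label{intro}
\phi(t) = - 2\sum_{i=1}^k (c_i + t) \log \ell_i
- \int_0^t (t-s) R(s)\, ds + O(1),
\end{equation}
where the $c_i$ are positive constants determined by $\omega_0$.

For $t < T_{\sing}$ the integral is bounded, so $\phi(t)$ has only $\log\log$
poles. In Theorem \ref{smoothing} we smooth such poles by taking maxima over
small balls, and conclude that $\alpha_t$ is a K\"ahler class. In Theorem
\ref{existence} we show that $\alpha_{T_{\sing}}$ is not one. If it were, a
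single subsolution of the heat equation would bound the metric up to time
$T_{\sing}$. At a type-I singularity, the integral in (\ref{intro}) is still
bounded for $t = T_{\sing}$. If $\alpha_{T_{\sing}} = 0$, this produces a
plurisubharmonic function on $X$ that tends to $-\infty$ along $D$, and there
is no such function (Theorem \ref{typeII}).

The last argument can be made quantitative. Theorem \ref{rate}, which is not
needed for Theorem \ref{main}, says that in the situation of part 2,
\begin{equation}
\limsup_{t \to T_{\sing}}\, (T_{\sing}-t)^2 R(x,t) \ge
2 \left( T_{\sing} + \min_i c_i \right)
\end{equation}
for every $x \in X$. It also applies when $\alpha_{T_{\sing}}$ vanishes only
on a submanifold that meets both $X$ and $D$. This settles a case left open
in \cite[Section 9]{LZ}; see Example \ref{product}.

Several of the tools are borrowed. The function $Q$ in Section
\ref{secexist} is due to Tian and Zhang \cite{TZ} and also appears in
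\cite{LZ}. Combining the parabolic Schwarz lemma of Song and Tian \cite{ST}
with a potential is a familiar device, used for example in \cite{CLS,Z1}.
Theorem \ref{smoothing} is a special case of Demailly's regularization
theorem \cite{Dem}, and our proof of it adapts the method of B\l ocki and
Ko\l odziej \cite{BK}. Zhang observed, for compact manifolds, that a type-I
bound on $R$ keeps the potential bounded \cite[Section 2]{Z2}. We have not
seen the use made of this in Section \ref{sectype}, or Theorem \ref{rate},
elsewhere.

Besides textbook complex geometry, we quote only the short-time theory of the
flow and some standard pointwise evolution inequalities. All of these are
stated in the next section.

\section{Conventions}

Let $n = \dim_\C \oX$ and fix a K\"ahler form $\omega_{\oX}$ on $\oX$. Give
the line bundle of $D_i$ a Hermitian metric for which a defining section
$\sigma_i$ has norm less than one. Put
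\begin{equation}
\ell_i = \log |\sigma_i|^{-2}, \qquad \ell = \sum_{i=1}^k \ell_i.
\end{equation}
Another such Hermitian metric changes $\log \ell_i$ by a bounded function, so
we may assume that $\ell_i \ge 1$. The sublevel sets of $\ell$ in $X$ are
compact. On $X$ we have $\ddb \ell_i = \theta_i$, where $\theta_i$ is a
smooth form on $\oX$ in the class $2\pi [D_i]$.

We write $\Ric = - \ddb \log \omega^n$, $R = \tr_\omega \Ric$,
$\triangle = \tr_\omega \ddb$ and $\Box = \partial_t - \triangle$. A dot
denotes $\partial_t$. Positive constants $C$ may change from line to line.

By Shi \cite{Shi1,Shi2} and Chen-Zhu \cite{CZ}, a complete K\"ahler metric
$\omega_0$ of bounded curvature has a unique maximal flow on $[0,T_{\sing})$
as in the introduction, with $T_{\sing} > 0$. The derivative $\nabla \Rm$ is
bounded on compact subintervals of $(0,T_{\sing})$. If $T_{\sing} < \infty$
then $\Rm$ is unbounded on $X \times [0,T_{\sing})$. On compact subintervals
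of $[0,T_{\sing})$, equation (\ref{krf}) shows that $\omega(t)$ is uniformly
biLipschitz to $\omega_0$.

The following are local computations, valid for any solution of (\ref{krf});
see \cite[Section 2]{SW}. First,
\begin{equation} \label{scalar}
\partial_t \log \omega^n = - R, \qquad \Box R = |\Ric|^2 \ge 0.
\end{equation}
Next, the parabolic Schwarz lemma says that
\begin{equation} \label{schwarz}
\Box \log \tr_\omega \omega_0 \le K \tr_\omega \omega_0,
\end{equation}
where $K > 0$ depends only on $n$ and a curvature bound for $\omega_0$.
Finally, let $\omega_1$ be a fixed K\"ahler metric for which the curvature and
its first covariant derivative are bounded. Let $S$ be the squared norm of
the difference of the connections of $\omega$ and $\omega_1$. On a time
interval where $\omega$ is uniformly biLipschitz to $\omega_1$, there is a
constant $C$ so that
\begin{align} \label{three}
\Box \tr_{\omega_1} \omega & \le C - C^{-1} S, \\
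\Box S & \le C (1+S) - C^{-1} |\Rm|^2, \notag \\
\Box \sqrt{1 + |\Rm|^2} & \le C |\Rm|^2. \notag
\end{align}
The first line is the Aubin-Yau computation. The second is Calabi's, in the
form given in \cite{PSS}; its negative term arises because
$\overline{\partial}$ of the difference of the connections is the difference
of the curvatures. The third is Hamilton's evolution inequality for $|\Rm|^2$
combined with Kato's inequality.

\section{Superstandard spatial asymptotics}

In this section we recall the hypothesis of Theorem \ref{main} and extract
the part of it that we need. Only the initial metric is involved.

Each point of $\oX$ is the center of a coordinate polydisk in which
$D = \{z^1 \cdots z^m = 0\}$ for some $m \ge 0$. We call such a chart
{\em adapted}, and number the components so that $D_i = \{z^i = 0\}$ for
$i \le m$.

\begin{definition}[\cite{LZ}] \label{super}
Let $c_1, \ldots, c_k$ be positive numbers. In an adapted chart, pull
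$\omega_0$ back by the substitution $z^i = e^{\sqrt{-1} r_i w^i}$ for
$i \le m$, where $\im w^i > 0$. The K\"ahler metric $\omega_0$ has
{\em standard} spatial asymptotics if, in each such chart, the pullbacks
converge smoothly on compact sets, as all $r_i \to \infty$, to the product of
$\sum_{i \le m} c_i \frac{\sqrt{-1}}{2}
\frac{dw^i \wedge d\overline{w}^i}{(\im w^i)^2}$ with a given complete
K\"ahler metric on the stratum of $D$ through the center. The asymptotics are
{\em superstandard} if in addition
\begin{equation} \label{initial}
\omega_0 = \eta + \ddb \phi_0, \qquad
\phi_0 = - 2 \sum_{i=1}^k c_i \log \ell_i + O(1),
\end{equation}
with $\phi_0 \in C^\infty(X)$ and $\eta$ a smooth closed real $(1,1)$-form on
$\oX$.
\end{definition}

\begin{lemma} \label{basic}
Let $\omega_0$ have superstandard spatial asymptotics. \\
1. Near the center of an adapted chart, $\omega_0$ has bounded curvature and
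is biLipschitz to
\begin{equation} \label{model}
\sum_{i \le m} \frac{\sqrt{-1}\, dz^i \wedge d\overline{z}^i}
{|z^i|^2 \log^2 |z^i|^{-2}} +
\sum_{i > m} \sqrt{-1}\, dz^i \wedge d\overline{z}^i.
\end{equation}
Hence $\omega_0$ is complete, has bounded curvature and satisfies
$\omega_0 \ge C^{-1} \omega_{\oX}$. \\
2. The extension of $\omega_0$ by zero is a closed current in the class
$[\eta]$.
\end{lemma}
\begin{proof}
1. The pullback of (\ref{model}) does not depend on $r$. Consider the compact
set on which $\im w^i = 1$ and $|\re w^i| \le \pi$ for $i \le m$, and
$|z^i| \le \frac12$ for $i > m$. Its images, as the $r_i$ range over all
large numbers, cover the complement of $D$ in a neighborhood of the center.
So the local claims follow from $C^2$-convergence on this set. The global
ones follow from the compactness of $\oX$.

2. We compute norms and integrals using $\omega_{\oX}$. By (\ref{initial})
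and (\ref{model}), both $\phi_0$ and $\omega_0$ are integrable. Put
$\zeta_N = \zeta(\ell/N)$, where $\zeta$ is smooth, equals $1$ on
$(-\infty,1]$ and vanishes on $[2,\infty)$. Since
$|d\ell| \le C \sum_i |\sigma_i|^{-1}$, we have $d\ell \in L^1$ and
$\int_{\ell \le 2N} |d\ell|^2 \le CN$. Thus $d\zeta_N$ and $\ddb \zeta_N$ have
$L^1$-norm $O(1/N)$, while $\phi_0 = O(\log N)$ on the support of $\zeta_N$.
For a smooth $(n-1,n-1)$-form $\beta$ on $\oX$, integration by parts gives
\[
\int_X \zeta_N (\omega_0 - \eta) \wedge \beta =
\int_X \phi_0\, \ddb (\zeta_N \beta) =
\int_X \zeta_N \phi_0\, \ddb \beta + O\left( \frac{\log N}{N} \right).
\]
Letting $N \to \infty$ identifies the extension with the current
$\eta + \ddb \phi_0$ on $\oX$.
\end{proof}

\begin{remark}
The convergence in Definition \ref{super} will not be used again. So the
proof of Theorem \ref{main} applies to any metric of bounded curvature that
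satisfies (\ref{initial}) and is locally biLipschitz to (\ref{model}).
\end{remark}

\section{The potential flow}

From now on $\omega = \omega(t)$ is the maximal flow starting from a metric
$\omega_0$ with superstandard spatial asymptotics. Put
$\Omega = e^\ell \omega_{\oX}^n$ and
\begin{equation}
\chi = \ddb \log \Omega = \sum_{i=1}^k \theta_i - \Ric(\omega_{\oX}).
\end{equation}
The form $\chi$ is smooth on $\oX$ and represents $2\pi [K_{\oX}+D]$. By
Lemma \ref{basic}, $\eta + t \chi$ represents $\alpha_t$. Define
\begin{equation}
\phi(t) = \phi_0 + \int_0^t \log \frac{\omega(s)^n}{\Omega}\, ds.
\end{equation}
Then $\ddb \dot\phi = - \Ric - \chi$, so (\ref{krf}) and (\ref{scalar}) give
\begin{equation} \label{potential}
\omega = \eta + t \chi + \ddb \phi, \qquad \ddot\phi = - R.
\end{equation}
From (\ref{model}), $\dot\phi(0) = - 2 \sum_i \log \ell_i + O(1)$. Hence
\begin{equation} \label{linear}
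\phi(0) + t \dot\phi(0) = - 2 \sum_{i=1}^k (c_i + t) \log \ell_i + O(1),
\end{equation}
uniformly for $t$ in a bounded interval. Taylor's theorem says that
\begin{equation} \label{taylor}
\phi(t) = \phi(0) + t \dot\phi(0) + u(t), \qquad
u(t) = - \int_0^t (t-s) R(s)\, ds.
\end{equation}
These two equations make up (\ref{intro}).

The function $\ell$ also provides a maximum principle.

\begin{lemma} \label{max}
Let $[a,b] \subset [0,T_{\sing})$. If $w$ is smooth and bounded above on
$X \times [a,b]$, and $\Box w \le 0$, then $w \le \sup_X w(\cdot,a)$.
\end{lemma}
\begin{proof}
On $[a,b]$ we have $\omega \ge C^{-1} \omega_{\oX}$, so
$|\triangle \ell| < A$ for some constant $A$. For $\epsilon > 0$, the
function $w - \epsilon (\ell + A(t-a))$ attains a maximum on
$X \times [a,b]$. As $\Box$ of this function is negative, the maximum occurs
at $t = a$. Now let $\epsilon \to 0$.
\end{proof}

Taking $w = -R$, we obtain
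\begin{equation} \label{lowerR}
R \ge - C \quad \text{on } X \times [0,T_{\sing}).
\end{equation}

\section{Existence result} \label{secexist}

In this section we show that the flow does not stop while $\alpha_t$ is a
K\"ahler class. We begin with a known continuation criterion; see \cite{ShW}
for a local version.

\begin{lemma} \label{continue}
If $T_{\sing} < \infty$ then the metrics $\omega(t)$, $0 \le t < T_{\sing}$,
are not uniformly biLipschitz to $\omega_0$.
\end{lemma}
\begin{proof}
Suppose that they are. Fix $a \in (0,T_{\sing})$ and apply (\ref{three}) on
$[a,T_{\sing})$ with $\omega_1 = \omega(a)$. With the constant $C$ from
(\ref{three}), the function
\[
w = \sqrt{1 + |\Rm|^2} + C^2 S + C^4 \tr_{\omega_1} \omega - (C^3 + C^5)\, t
\]
satisfies $\Box w \le 0$. It is bounded on $X \times [a,b]$ for each
$b < T_{\sing}$, because the time derivative of the connection is
$- \nabla \Ric$. Lemma \ref{max} then bounds $|\Rm|$ on
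$X \times [a,T_{\sing})$, which is impossible.
\end{proof}

\begin{theorem} \label{existence}
If $T = T_{\sing}$ is finite then $\alpha_T$ is not a K\"ahler class.
\end{theorem}
\begin{proof}
Otherwise there is some $f \in C^\infty(\oX)$ for which
$\kappa = \eta + T\chi + \ddb f$ is a K\"ahler form on $\oX$. Following
Carlson-Griffiths \cite{CG}, put
$\psi = f - 2 \sum_i (c_i + T) \log (B + \ell_i)$, where $B$ is a large
constant, and $\widehat\omega = \eta + T \chi + \ddb \psi$. Then
\begin{equation}
\widehat\omega = \kappa + 2 \sum_{i=1}^k (c_i + T) \left(
\frac{\sqrt{-1}\, \partial \ell_i \wedge \overline{\partial} \ell_i}
{(B + \ell_i)^2} - \frac{\theta_i}{B + \ell_i} \right).
\end{equation}
Choose $B$ so that $\frac12 \kappa$ dominates the terms containing the
$\theta_i$. In an adapted chart, $\ell_i - \log |z^i|^{-2}$ is smooth for
$i \le m$. Comparison with (\ref{model}) therefore gives
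$\widehat\omega \ge \epsilon \omega_0$ for some $\epsilon > 0$.

Consider
\begin{equation}
Q = \phi + (T-t) \dot\phi + nt - \psi.
\end{equation}
By (\ref{potential}),
\begin{equation} \label{Q}
\dot Q = n - (T-t) R, \qquad
\ddb Q = \omega - (T-t) \Ric - \widehat\omega.
\end{equation}
By (\ref{linear}), $Q(0)$ is bounded. The first equation in (\ref{Q}) then
shows that $Q$ is bounded on compact subintervals of $[0,T)$. With
(\ref{lowerR}), it also shows that $Q \le C$ on all of $X \times [0,T)$.

Subtracting the trace of the second equation from the first gives
$\Box Q = \tr_\omega \widehat\omega \ge \epsilon \tr_\omega \omega_0$. So by
(\ref{schwarz}),
\begin{equation}
\Box \left( \log \tr_\omega \omega_0 - \frac{K}{\epsilon} Q \right) \le 0.
\end{equation}
Lemma \ref{max} yields
$\log \tr_\omega \omega_0 \le \frac{K}{\epsilon} Q + C$, and hence
$\omega \ge C^{-1} \omega_0$ on $X \times [0,T)$. On the other hand,
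$\omega^n \le C \omega_0^n$ by (\ref{scalar}) and (\ref{lowerR}). These two
bounds imply that $\omega \le C \omega_0$, contrary to Lemma \ref{continue}.
\end{proof}

\section{Positivity of the class}

In this section we show that $\alpha_t$ is a K\"ahler class for as long as
the flow exists. This follows from a smoothing statement that does not
involve the flow.

\begin{theorem} \label{smoothing}
Let $\theta$ be a smooth closed real $(1,1)$-form on $\oX$ and let $\kappa$
be a K\"ahler form on $\oX$. Suppose that $\varphi \in C^\infty(X)$ satisfies
\[
\theta + \ddb \varphi \ge \kappa, \qquad
\varphi = - \sum_{i=1}^k a_i \log \ell_i + O(1)
\]
on $X$, with all $a_i > 0$. Then $[\theta]$ is a K\"ahler class.
\end{theorem}
\begin{proof}
Put $\varphi = - \infty$ on $D$, so that $e^\varphi$ is continuous on $\oX$.
Choose finitely many holomorphic charts $z_p$, each onto the ball of radius
$5$ in $\C^n$, such that the sets $\{|z_p| < 1\}$ cover $\oX$. Put
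$B_p = \{|z_p| \le 2\}$. In the $p$-th chart write
$\theta - \kappa = \ddb h_p$. Then $v_p = \varphi + h_p$ is plurisubharmonic,
since the sub-mean-value inequality is trivial at points of $D$. For
$|z| \le 3$ and $0 < \delta \le 1$, put
\[
v_{p,\delta}(z) = \max_{|w| \le \delta} v_p(z + w).
\]
This function is finite, continuous and plurisubharmonic in $z$. By the three
circles theorem, it is convex in $\log \delta$.

We claim that the functions $v_{p,\delta} - h_p$ nearly agree on overlaps
when $\delta$ is small. Each of the above $\delta$-balls contains a point at
which $|\sigma_i| \ge C^{-1} \delta$ for all $i$. (In an adapted chart, start
from the center of the ball and increase each $|z^i|$ by a small multiple of
$\delta$.) Hence $v_{p,\delta} \ge - C \log \log \delta^{-1}$. For fixed
$A > 1$, convexity gives
\begin{equation} \label{circles}
0 \le v_{p,A\delta} - v_{p,\delta} \le
\frac{\log A}{\log \delta^{-1}} \left( v_{p,1} - v_{p,\delta} \right) \le
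C\, \frac{\log \log \delta^{-1}}{\log \delta^{-1}}.
\end{equation}
Choose $A$ so that for all small $\delta$ and all $x \in B_p \cap B_q$, the
$\delta$-ball around $x$ in the $q$-th chart lies in the $A\delta$-ball around
$x$ in the $p$-th chart. Since $h_p$ and $h_q$ are smooth, (\ref{circles})
implies that
\[
v_{q,\delta} - h_q \le v_{p,A\delta} - h_p + O(\delta) \le
v_{p,\delta} - h_p + o(1)
\]
uniformly on $B_p \cap B_q$ as $\delta \to 0$. By symmetry, the claim follows.

It remains to glue. Take $\lambda > 0$ so that
$\lambda \ddb |z_p|^2 \le \frac12 \kappa$ on each $B_p$. Fix a small $\delta$,
approximate $v_{p,\delta}$ uniformly near $B_p$ by convolution, and subtract
$h_p$. This gives smooth functions $\psi_p$ with
\[
\theta + \ddb \psi_p \ge \kappa \ \text{ on } B_p, \qquad
|\psi_p - \psi_q| \le \lambda \ \text{ on } B_p \cap B_q.
\]
Put $f_p = \psi_p - \lambda |z_p|^2$. With $\rho$ a smooth probability
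density supported in $[-\lambda,\lambda]$, form the regularized maximum
\[
f(x) = \int \max_{p \,:\, x \in B_p} \left( f_p(x) + s_p \right)
\prod_p \rho(s_p)\, ds_p.
\]
If $x \in \partial B_p$, pick $q$ with $|z_q(x)| < 1$. Then
$f_p < f_q - 2\lambda$ near $x$, so the index $p$ can be omitted there. Thus
$f$ is locally a fixed smooth convex function of some of the $f_p$, with
nonnegative first partial derivatives that sum to one. It follows that $f$ is
smooth on $\oX$ and that $\theta + \ddb f \ge \frac12 \kappa$.
\end{proof}

\begin{corollary}
For $t \ge 0$, the class $\alpha_t$ is K\"ahler if and only if
$t < T_{\sing}$.
\end{corollary}
\begin{proof}
If $t < T_{\sing}$ then $\omega(t) \ge C^{-1} \omega_{\oX}$ and $u(t)$ is
bounded. By (\ref{potential}), (\ref{linear}) and (\ref{taylor}), Theorem
\ref{smoothing} applies with $\theta = \eta + t\chi$ and $\varphi = \phi(t)$.
So the set of $t \ge 0$ for which $\alpha_t$ is K\"ahler contains
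$[0,T_{\sing})$. This set is convex, and by Theorem \ref{existence} it does
not contain $T_{\sing}$.
\end{proof}

Part 1 of Theorem \ref{main} is now proved.

\section{Singularity type} \label{sectype}

In this section we prove part 2 of Theorem \ref{main}. We then sharpen it and
give an example. Throughout, $T = T_{\sing}$ is finite.

\begin{theorem} \label{typeII}
If $D \neq \emptyset$ and $\alpha_T = 0$ then $(T-t) R$ is unbounded on
$X \times [0,T)$. In particular, the singularity is type-II.
\end{theorem}
\begin{proof}
Write $\eta + T \chi = \ddb f$ with $f \in C^\infty(\oX)$. By
(\ref{potential}),
\begin{equation} \label{almost}
\ddb (\phi + f) = \omega + (T-t) \chi \ge (T-t) \chi.
\end{equation}
Suppose that $|R| \le \frac{C}{T-t}$. Then
$|\dot u| \le C \log \frac{T}{T-t}$, which is integrable on $[0,T)$. So $u(t)$
converges uniformly to a bounded function as $t \to T$. By (\ref{taylor}),
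$\phi(t) + f$ converges locally uniformly on $X$ to a continuous function
$v$. This function is plurisubharmonic by (\ref{almost}), and it tends to
$-\infty$ along $D$ by (\ref{linear}). Thus $v$ is nonconstant and attains its
maximum on the connected manifold $X$, contradicting the strong maximum
principle.
\end{proof}

The proof of Theorem \ref{main} is complete. Applying the maximum principle
before passing to the limit gives more.

\begin{theorem} \label{rate}
Let $Y \subset \oX$ be a closed connected complex submanifold that meets both
$X$ and $D$. Suppose that $\alpha_T$ restricts to zero on $Y$, and put
$c = \min_i c_i$. Then for every $x \in Y \cap X$,
\[
\limsup_{t \to T}\, (T-t)^2 R(x,t) \ge 2 (c + T).
\]
\end{theorem}
\begin{proof}
Put $\tau = T - t$ and let $\triangle_Y$ be the Laplacian of
$\omega_{\oX}|_Y$. As in (\ref{almost}), there is some $f \in C^\infty(Y)$
with $\triangle_Y (\phi + f) \ge - C \tau$ on $Y \cap X$. Since $D$ restricts
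to a nonzero effective divisor on $Y$, the trace of $\sum_i \theta_i|_Y$ has
positive average. Hence there is some $h \in C^\infty(Y)$ for which
$\triangle_Y (\ell + h)$ is a positive constant on $Y \cap X$.

For a large constant $A$, independent of $t$, the function
$\phi + f + A \tau (\ell + h)$ is strictly subharmonic on $Y \cap X$. For small
$\tau$, the compact set $Y \cap \{\ell \le \tau^{-1}\}$ contains $x$, and the
function attains its maximum over this set at a point $y$ with
$\ell(y) = \tau^{-1}$. Some $\ell_i(y)$ is at least $(k\tau)^{-1}$, and
$u \le C$ by (\ref{lowerR}). So (\ref{linear}) and (\ref{taylor}) give
\begin{equation} \label{drop}
\phi(x,t) \le \phi(y,t) + C \le 2 (c + T) \log \tau + C,
\end{equation}
where we also used that $\tau \log \tau$ is bounded.

Now suppose that $R(x,t) \le a \tau^{-2}$ for all $t$ near $T$. Since
$\ddot\phi = -R$, the function $\phi(x,t) - a \log \tau$ is convex in $t$ near
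$T$, and hence bounded below. Comparing with (\ref{drop}) as $\tau \to 0$
gives $a \ge 2(c+T)$.
\end{proof}

For $\oX = Y = \C P^1$ and $D = \pt$, the exponent $2$ agrees with the blowup
rate found in \cite{DH}.

\begin{example} \label{product}
Let $\oX = \C P^1 \times \C P^1$ and $D = \{\pt\} \times \C P^1$. Let $a$ and
$b$ be the values of $[\omega_0]$ on $Y = \C P^1 \times \{y\}$ and on $D$. The
values of $\alpha_t$ on these curves are $a - 2\pi t$ and $b - 4\pi t$, so
$T_{\sing} = \min \left( \frac{a}{2\pi}, \frac{b}{4\pi} \right)$. If $2a < b$
then $\alpha_{T_{\sing}} \neq 0$, and \cite[Section 9]{LZ} determines the
singularity type only for product metrics. However, $\alpha_{T_{\sing}}$
vanishes on $Y$ for every $y$. By Theorem \ref{rate}, the singularity is
type-II for every initial metric with superstandard spatial asymptotics and
$2a < b$.
\end{example}

\end{document}
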